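\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{A remark on Brauer groups of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem, from van Geemen's paper on
Brauer groups of K3 surfaces, which embeds the two-torsion of the Jacobian
of the branch curve in the Brauer group of a double cover of a rational
surface. The proof rests on the parity of one intersection number.
We recover van Geemen's isomorphism for a general elliptic fibration, and
we observe that it takes the Weil pairing to the intersection form modulo two.
\end{abstract}

\maketitle

Let $X$ be a double cover of a complex rational surface, with smooth branch
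curve $C$ and covering involution $\sigma$. If $Pic(X)$ has no torsion and is
pointwise fixed by $\sigma$, then the two-torsion group $J(C)_2$ of the
Jacobian is in a natural way a subgroup of $Br(X)_2$, of known index.
This is Theorem 6.2 of \cite{vG}, where it is credited to the referee.
For a general elliptic fibration the two groups coincide
(\cite{vG}, Theorem 7.6).

The original proof computes the equivariant cohomology of $\cO_X^*$ with two
spectral sequences. A second approach works with ramified Brauer classes and
their residues, see \cite{F}, \cite{IOOV}, \cite{JMM} for covers of the plane
and \cite{CV} for covers of ruled surfaces. The work closest to ours is that of
Skorobogatov \cite{Sk}, who uses coefficients $\ZZ/2\ZZ$ and compares the Gysin
sequences of the branch locus in the cover and in the base. These papers also
treat situations outside the scope of the theorem, such as other ground fields
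or larger Picard groups, which we do not consider.

Here we write the map down on cycles. A loop $\gamma$ on $C$ bounds a 2-chain
$\Gamma$ in $X$, and $\Gamma-\sigma\Gamma$ is a cycle, so it has a Brauer
class. Modulo two, the cycles obtained from two loops have the same
intersection number as the loops, because all other contributions are paired
off by $\sigma$. Hence the Brauer class of $\gamma$ is non-zero as soon as some
loop meets $\gamma$ an odd number of times. No spectral sequences, residues, or
Gysin or Smith sequences are needed. The only exact sequence we use is Kummer's,
in order to describe $Br(X)_2$.

The cycles $\Gamma-\sigma\Gamma$ are borrowed from topology. In this way one
passes from the vanishing cycles of $g(x,y)$ to those of $g(x,y)+z^2$
(\cite{AGV}, \S 2.8), and from loops on a Seifert surface to 2-cycles on a
double cover of the 4-ball (cf.\ \cite{AK}). In both cases the congruence just
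mentioned follows from the known intersection matrices. The relation between
the mod 2 homology of a double cover and that of its branch set is also well
known, see \cite{LW}. Our contribution is the observation that the congruence,
proved directly, suffices for the theorem.

In section \ref{basic} we collect the textbook facts which we use.
Section \ref{double} contains the proof, and in section \ref{ell} we apply the
result to elliptic fibrations.

\section{Two-torsion and homology}\label{basic}

\subsection{The Brauer group}\label{brauer}
Chains and homology have integer coefficients unless we say otherwise, and
$A_m$ is the $m$-torsion subgroup of an abelian group $A$.

Let $X$ be a smooth complex projective surface, so that
$Br(X)=H^2(X,\cO_X^*)_{tors}$. The Kummer sequence
$0\to\mu_m\to\cO_X^*\to\cO_X^*\to 0$ gives $H^1(X,\mu_m)\cong Pic(X)_m$ and,
for $m=2$, an exact sequence
$$
0\longrightarrow Pic(X)/2Pic(X)\stackrel{c_1}{\longrightarrow}
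H^2(X,\ZZ/2\ZZ)\longrightarrow Br(X)_2\longrightarrow 0.
$$
Suppose that $Pic(X)$ has no torsion. Then $Hom(H_1(X),\mu_m)=0$ for all $m$,
so $H_1(X)=0$. Thus $Pic(X)=NS(X)\cong\ZZ^\rho$. By Poincar\'e duality and
universal coefficients, the group $H:=H_2(X)=H^2(X,\ZZ)$ is free and
$H^2(X,\ZZ/2\ZZ)=H/2H$. Therefore
$$
Br(X)_2=H/(NS(X)+2H)\;\cong\;(\ZZ/2\ZZ)^{b_2(X)-\rho}.
$$

\subsection{The Jacobian}\label{jac}
For a smooth projective curve $C$, possibly disconnected, $J(C)$ is the product
of the Jacobians of the components. It is a complex torus with lattice
$H_1(C)$, hence
$$
J(C)_2=H_1(C)/2H_1(C).
$$
The intersection form of $C$ is unimodular, so it induces a non-degenerate
$\ZZ/2\ZZ$-valued form on this group, the Weil pairing.

\subsection{Intersection numbers}\label{chains}
Two 2-chains $P$, $Q$ in an oriented 4-manifold have an intersection number
$P\cdot Q\in\ZZ$ provided that neither meets the boundary of the other
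(\cite{ST}, Chapter X). This number is symmetric, bilinear, and invariant under
orientation preserving diffeomorphisms. For transversal surfaces it counts the
common points with signs, and for cycles it is the usual product of the
homology classes.

\section{Brauer classes from loops on the branch curve}\label{double}

\subsection{The double of a loop}\label{defdouble}
Let $Y$ be a smooth complex projective surface and let $f:X\to Y$ be a double
cover with smooth branch curve $C$ and covering involution $\sigma$. We view
$C$ also as the fixed locus of $\sigma$ in $X$. Assume that $H_1(X)=0$.

Given $a\in H_1(C)$, choose a 1-cycle $\gamma$ on $C$ which represents it and a
2-chain $\Gamma$ in $X$ with $\partial\Gamma=\gamma$. As $\sigma\gamma=\gamma$,
the chain
$$
t=\Gamma-\sigma\Gamma
$$
is a cycle, and $\sigma t=-t$. We call any such $t$ a {\em double} of $a$, and
we use the same letter for its homology class.

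\subsection{Lemma}\label{parity}
Any two classes $a_1,a_2\in H_1(C)$ have doubles $t_1,t_2$ with
$$
t_1\cdot t_2\;\equiv\;a_1\cdot a_2\pmod 2.
$$

\ts
Represent $a_1,a_2$ by closed oriented one-dimensional submanifolds
$\gamma_1,\gamma_2$ of $C$ which meet transversally. Let $V$ be obtained from
$C$ by deleting from each component a point outside $\gamma_1\cup\gamma_2$.
Since $H^2(V,\ZZ)=0$, the normal bundle of $C$ in $X$ is trivial over $V$.
The exponential map of a $\sigma$-invariant metric thus gives an open subset
$$
V\times\CC\;\subset\;X,\qquad\mbox{with}\quad V\times\{0\}=V,\quad
\sigma(v,z)=(v,-z).
$$

We thicken $\gamma_1$ in the real direction and $\gamma_2$ in the imaginary
direction. Put $e_1=1$, $e_2=i$ and let $P_k=\gamma_k\times[0,e_k]$, oriented
so that $\partial P_k=\gamma_k-\gamma_k\times\{e_k\}$. Then
$A_k:=P_k-\sigma P_k$ is the band $\gamma_k\times[-e_k,e_k]$, whose edge is the
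$\sigma$-stable set $E_k=\gamma_k\times\{\pm e_k\}$. The two bands meet exactly
in the points of $\gamma_1\cap\gamma_2$, and they are transversal there. Hence
$$
A_1\cdot A_2\;\equiv\;a_1\cdot a_2\pmod 2.
$$

As $H_1(X)=0$, there are 2-chains $B_k$ with
$\partial B_k=\gamma_k\times\{e_k\}$. The edges $E_1$, $E_2$ are disjoint and
have real codimension three, so by general position we may assume that $B_1$
misses $E_2$ and that $B_2$ misses $E_1$. Then each of $A_1,B_1,\sigma B_1$ has
an intersection number with each of $A_2,B_2,\sigma B_2$. The chain $P_k+B_k$
has boundary $\gamma_k$, and it gives the double
$$
t_k=A_k+B_k-\sigma B_k.
$$
Since $\sigma$ preserves the orientation, we have
$(B-\sigma B)\cdot Q=2B\cdot Q$ whenever $\sigma Q=-Q$ and $B\cdot Q$ is
defined. Taking first $Q=t_2$ and then $Q=A_1$ we find
$$
t_1\cdot t_2\;=\;A_1\cdot t_2+2B_1\cdot t_2
\;=\;A_1\cdot A_2+2A_1\cdot B_2+2B_1\cdot t_2,
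$$
and the lemma follows.
\qed

\subsection{Theorem}\label{main}
(\cite{vG}, Theorem 6.2.) Let $Y$ be a smooth complex projective rational
surface, and let $f:X\to Y$ be a double cover with smooth branch curve $C$.
Suppose that $Pic(X)$ has no torsion and that the covering involution $\sigma$
is the identity on $Pic(X)$. Then taking doubles defines a natural injective
homomorphism
$$
\alpha:\;J(C)_2\;\hookrightarrow\;Br(X)_2.
$$
Its cokernel is $(\ZZ/2\ZZ)^n$, where $n=2(1+b_2(Y)-b_0(C))-\rho$ and $\rho$ is
the rank of $NS(X)$.

\ts
By \ref{brauer} we have $H_1(X)=0$, so doubles exist, and
$Br(X)_2=H/(NS(X)+2H)$.

Let $\Gamma,\Gamma'$ be 2-chains whose boundaries represent the same class in
$H_1(C)$. Then $\Gamma'-\Gamma=z+c$, with $z$ a cycle on $X$ and $c$ a chain on
$C$. Since $\sigma c=c$ and $f^*f_*=1+\sigma$ on $H$, the two doubles differ by
$$
z-\sigma z=f^*f_*z-2\sigma z.
$$
This lies in $NS(X)+2H$, because every class in $H_2(Y)$ is algebraic when $Y$
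is rational. So we get a map $H_1(C)\to Br(X)_2$ which depends on no choices,
and which is therefore compatible with isomorphisms of double covers. It is
additive, as one can add chains. Hence it induces a homomorphism $\alpha$ on
$H_1(C)/2H_1(C)=J(C)_2$.

Let $a_1\in H_1(C)$ be non-zero modulo two. By \ref{jac} there is an $a_2$ with
$a_1\cdot a_2$ odd, and Lemma \ref{parity} gives doubles with $t_1\cdot t_2$
odd. On the other hand, for $D\in NS(X)$ we have
$$
D\cdot t_2=\sigma D\cdot\sigma t_2=-D\cdot t_2,
$$
so $D\cdot t_2=0$, and $t_2$ has even intersection number with every element of
$NS(X)+2H$. Thus $t_1\notin NS(X)+2H$, which shows that $\alpha$ is injective.

It remains to count dimensions, which we do as in \cite{vG}. The Euler numbers
satisfy $\chi(X)=2\chi(Y)-\chi(C)$, that is,
$$
2+b_2(X)=4+2b_2(Y)-2b_0(C)+b_1(C).
$$
So the cokernel of $\alpha$ has dimension
$b_2(X)-\rho-b_1(C)=2(1+b_2(Y)-b_0(C))-\rho$ over $\ZZ/2\ZZ$.
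\qed

\subsection{Remark}
Although we do not need this, $\alpha$ is the familiar map obtained by pulling
back ramified Brauer classes (cf.\ \cite{F}, \cite{IOOV}, \cite{Sk} and
\cite{vG}, 9.8). In fact, let $a$ and $\Gamma$ be as in \ref{defdouble}.
The chain $f_*\Gamma$ defines a class
$$
\beta\in H_2(Y,C;\ZZ/2\ZZ)=H^2(Y-C,\ZZ/2\ZZ).
$$
Under this duality the residue along $C$ is the boundary map, so $\beta$ has
residue $a$ modulo two. The pull-back of $\beta$ to $X-C$ is the class of
$\Gamma+\sigma\Gamma$, which modulo two is the restriction of the double. Hence
$\alpha(a)$ extends the pull-back of the Brauer class on $Y-C$ with residue $a$.

\section{Elliptic fibrations}\label{ell}

\subsection{Weierstrass models}\label{weier}
Let $X\to\PP^1$ be a smooth elliptic surface with a section which is given by
its Weierstrass model, as in \cite{vG}, 7.2. This means that there is a double
cover $\pi:X\to\FF_{2d}$ of a Hirzebruch surface, branched along the disjoint
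union of the negative section $C_\infty\cong\PP^1$ and a smooth trisection
$\cC$. We write $T_X=NS(X)^\perp\subset H$ for the transcendental lattice.
Apart from its last sentence, the following is Theorem 7.6 of \cite{vG}.

\subsection{Theorem}
Let $X$ be as in \ref{weier} and suppose that $Pic(X)\cong\ZZ^2$. Then $\cC$ is
connected, of genus $6d-2$, and $\alpha$ is an isomorphism
$$
J(\cC)_2\stackrel{\cong}{\longrightarrow}Br(X)_2.
$$
Moreover $Br(X)_2=T_X/2T_X$, and $\alpha$ takes the Weil pairing to the
intersection form modulo two.

\ts
The involution fixes the subgroup $\pi^*Pic(\FF_{2d})$, which has rank two, so
it fixes all of $Pic(X)\cong\ZZ^2$. Thus Theorem \ref{main} applies, with
$C=\cC\sqcup C_\infty$, $J(C)=J(\cC)$ and $n=2-2b_0(\cC)$. As $n\geq 0$, we get
$b_0(\cC)=1$ and $n=0$. If $F$ is a fiber of $\FF_{2d}$, then $\cC$ has class
$6dF+3C_\infty$, and adjunction gives
$2g-2=((4d-2)F+C_\infty)\cdot\cC=12d-6$, so $g=6d-2$.

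A fiber and the section of $X$ span a unimodular lattice of rank two, which
must be $NS(X)$. Hence $H=NS(X)\oplus T_X$ and $Br(X)_2=T_X/2T_X$. We saw in
the proof of Theorem \ref{main} that doubles lie in $T_X$, so the last
assertion is Lemma \ref{parity}.
\qed

\end{document}
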